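\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\def\ex{{\rm ex}}
\def\anc{{\rm anc}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}

\begin{document}

\title{An Alon--Krivelevich--Sudakov theorem\\ for layered ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Krivelevich and Sudakov proved that the Tur\'an exponent of a bipartite graph is bounded away from $2$ in terms of its degeneracy alone. For ordered graphs, bounds that are independent of the size of the forbidden graph were known for forests and for graphs with bounded degrees on one side. We prove such a bound for a class that allows unbounded degrees on both sides and unbounded treewidth, and we do so in every uniformity.

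Let $F$ be an ordered $r$-graph of interval chromatic number $r$. Suppose its colour classes can be cut into a total of $d$ intervals, and these can be listed so that every vertex has at most $s$ neighbours in intervals listed before its own. We show that
\[ \ex_{\to}(n,F)=O(n^{r-c}), \]
where $c>0$ depends only on $r$, $s$ and $d$. The order inside each interval is arbitrary. For ordered bipartite graphs with an equitable partition into $d$ intervals, it follows that the ratio of the ordered to the unordered extremal function is $O(n^{1-c(d)})$. This is a power saving, for these graphs, in a question of Tardos. The main tool is an ordered form of two-sided dependent random choice.
\end{abstract}

\section{Introduction}

For an $r$-graph $F$ with linearly ordered vertices, $\ex_{\to}(n,F)$ is the largest number of edges in an ordered $r$-graph on $n$ vertices with no order-preserving copy of $F$. We write $\ex(n,F)$ for the extremal function of the underlying unordered $r$-graph. We say that $F$ has \emph{interval chromatic number $r$} if its vertices split into intervals $V_1<\dots<V_r$, the \emph{colour classes}, with every edge meeting each class once. These are the ordered $r$-graphs for which a bound $O(n^{r-c})$ is possible. When $r=2$ we call $F$ an \emph{ordered bipartite graph}.

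The subject has roots in F\"uredi's bound on unit distances in a convex polygon~\cite{F90}. One of its guiding questions is how far $\ex_{\to}(n,F)$ can exceed $\ex(n,F)$. In the language of zero-one matrices, F\"uredi and Hajnal~\cite{FH} asked whether the ratio is at most logarithmic. Pach and Tardos~\cite{PT} found ordered cycles of length $2k$ for which it is $\Omega(n^{1/3-1/k})$, and Tardos~\cite{T} asked how large it can be. The K\H ov\'ari--S\'os--Tur\'an theorem bounds the ratio by $O(n^{1-c})$, but with $c$ tending to zero as $F$ grows.

To do better, one needs bounds on $\ex_{\to}(n,F)$ whose exponent depends on the sparsity of $F$ and not on its size. Without an ordering such bounds are well known. Alon, Krivelevich and Sudakov~\cite{AKS} proved that $\ex(n,F)=O(n^{2-1/(4s)})$ for every $s$-degenerate bipartite $F$. Fox, Sankar, Simkin, Tidor and Zhou~\cite{FSSTZ} extended this to $r$-partite $r$-graphs whose $1$-skeleton has bounded degeneracy.

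For ordered graphs there are two main results of this kind. Following work of Methuku and Tomon~\cite{MT}, Janzer, Janzer, Magnan and Methuku~\cite{JJMM} proved the bound $n^{2-1/s+o(1)}$ when all degrees in one colour class are at most $s$. Gishboliner and Li~\cite{GL} recently proved the bound $n^{1+o(1)}$ for forests. The polylogarithmic form of the latter bound had been conjectured in~\cite{PT}, and for hypergraphs by F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV}. It was refuted by Pettie and Tardos~\cite{PeT}.

In this paper we prove a size-independent power saving for degenerate ordered hypergraphs whose degeneracy ordering consists of a bounded number of intervals. We do not obtain it for all orderings of all degenerate graphs. That problem remains open and is discussed in the last section.

\section{Results}

\subsection{Layered hypergraphs}

Two vertices of a hypergraph are \emph{neighbours} if some edge contains both.

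\begin{definition}
An ordered $r$-graph $F$ of interval chromatic number $r$ is \emph{$(s,d)$-layered} if $V(F)$ has a partition into intervals $L_1,\dots,L_d$, each inside one colour class, such that every vertex of $L_t$ has at most $s$ neighbours in $L_1\cup\dots\cup L_{t-1}$.
\end{definition}

The \emph{layers} $L_t$ may be empty, and they need not be listed from left to right. There is no restriction on the order within a layer, or on the number of neighbours in later layers.

\begin{thm}\label{main}
For all $r\ge2$ and $s,d\ge1$ there is $c=c(r,s,d)>0$ such that every $(s,d)$-layered ordered $r$-graph $F$ satisfies
\[ \ex_{\to}(n,F)=O(n^{r-c}). \]
\end{thm}

Implied constants may depend on $F$. The same bound holds for the convex geometric $r$-graph obtained by closing the order of $F$ into a cyclic one, since an ordered copy is also a convex geometric copy.

For graphs, the case $d=2$ is the setting of~\cite{JJMM}, where the sharp exponent is known. With more layers, both colour classes can contain arbitrarily many vertices of large degree, as in the following special case.

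\begin{cor}\label{subdiv}
For every $s\ge1$ there is $c>0$ with the following property. Let $F$ be an ordered bipartite graph and let $P$ be an interval in $V_1$. If every vertex of $V_1\setminus P$ has degree at most $s$, and every vertex of $V_2$ has at most $s$ neighbours in $P$, then $\ex_{\to}(n,F)=O(n^{2-c})$.

In particular, there is an absolute $c>0$ such that this bound holds whenever the ordered bipartite graph $F$ arises from a graph by subdividing every edge at least once, and the branch vertices in $V_1$ are consecutive.
\end{cor}

\subsection{The cost of an ordering}

Call an ordered bipartite graph \emph{$d$-equitable} if its colour classes can be cut into a total of $d$ intervals such that, for any two of these intervals $P$ and $Q$, all vertices of $P$ have equally many neighbours in $Q$. In matrix terms, this is a block matrix in which each block has constant row sums and constant column sums. For such graphs, the ordered and unordered exponents are bounded away from $2$ together.

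\begin{thm}\label{cost}
Let $F$ be a $d$-equitable ordered bipartite graph with at least two edges.
\begin{enumerate}
\item[(i)] If $\ex(n,F)=O(n^{2-\gamma})$ with $\gamma>0$, then $\ex_{\to}(n,F)=O(n^{2-c})$, where $c>0$ depends only on $\gamma$ and $d$.
\item[(ii)] We have $\ex_{\to}(n,F)=O(n^{1-c}\cdot\ex(n,F))$, where $c>0$ depends only on $d$.
\end{enumerate}
\end{thm}

\subsection{Ordered dependent random choice}

Let $X_1,\dots,X_r$ be disjoint linearly ordered sets of size $n$. A \emph{transversal} is a set with exactly one vertex in each $X_i$. Let $H$ be a family of transversals. A \emph{complex in $H$} is a family $\cK$ of subsets of transversals that contains $\emptyset$, is closed under taking subsets, and has all its $r$-element members in $H$.

\begin{definition}
Given a complex $\cK$, an \emph{$s$-request in $X_i$} is a family $\cA\subseteq\cK$ with $\emptyset\in\cA$ whose union has at most $s$ vertices, none of them in $X_i$. A vertex $v\in X_i$ \emph{answers} $\cA$ if $f\cup\{v\}\in\cK$ for every $f\in\cA$.
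\end{definition}

\begin{thm}\label{drc}
Let $r\ge2$, $s\ge1$ and $0<\eta\le1$, and put
\[ q=\lceil 8s/\eta\rceil,\qquad \varepsilon=\frac{\eta}{4(q^2+1)^r}. \]
Let $M$ be a positive multiple of $q$, let $b$ be sufficiently large in terms of $r,s,\eta,M$, and let $n=b^M$. If $|H|\ge n^{r-\varepsilon}$, then there are a complex $\cK$ in $H$ and, for each $i$, possibly empty intervals $B_{i,1}<\dots<B_{i,M}$ of $X_i$ with the following property. Every $s$-request in $X_i$ has an answer in $B_{i,j}$ for all but at most $\eta M$ values of $j$.
\end{thm}

For graphs, this gives a vertex set on each side such that any $s$ vertices of one set have a common neighbour in the other set, in all but an $\eta$-fraction of its $M$ intervals. The essential point is that $\varepsilon$ does not depend on $M$. This lets us take $M$ to be an enormous Ramsey number at no cost in the exponent.

Two ideas in the proofs come from earlier work. Choosing random vertices on all sides simultaneously is from~\cite{AKS}, and it is used for hypergraphs in~\cite{FSSTZ}. Taking the intervals that branch off the base-$b$ expansion of a random vertex, and applying Ramsey's theorem to make the usable intervals agree, is from~\cite{JJMM}, where it is done on one side. Here we make these intervals usable on all sides at once, for every request. We then apply Ramsey's theorem to the positions of earlier vertices, rather than to the vertices themselves.

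\section{Proof of Theorem~\ref{drc}}

\subsection{The random choice in one class}

Identify an ordered set $X$ of size $n=b^M$ with $\{0,\dots,b-1\}^M$ in lexicographic order. For $y\in X$ and $0\le j\le M$, the \emph{cell} $C_j(y)$ consists of the vertices that share their first $j$ digits with $y$. A cell of level $j-1$ is the union of $b$ cells of level $j$, its \emph{children}. For $j\in[M]$, let $B_j(y)$ be the part of $C_{j-1}(y)$ lying to the right of $C_j(y)$. These sets are intervals, and
\[ B_M(y)<B_{M-1}(y)<\dots<B_1(y). \]

Choose a \emph{centre} $y\in X$ uniformly at random. Given $y$, make the following choices uniformly and independently, with repetition allowed.
\begin{itemize}
\item For each $h\in\{0,\dots,q-1\}$, choose $q$ vertices of $C_{hM/q}(y)$. Let $T$ consist of these vertices and $y$.
\item For each $j\in[M]$, choose $n^{4/q}$ vertices of $C_{j-1}(y)$. We call these the \emph{samples}, and we write $W$ for the set of all samples.
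\end{itemize}
Note that $n^{1/q}=b^{M/q}$ is an integer and is at least $b$. Put $m=q^2+1$.

\begin{lem}\label{pins}
For every $U\subseteq X$ we have $\PP(T\subseteq U)\ge(|U|/n)^m$.
\end{lem}

\begin{proof}
We may assume $\rho=|U|/n>0$. Let $\rho_h$ be the density of $U$ in $C_{hM/q}(y)$. Summing over the cells $C$ of level $hM/q$ that meet $U$ gives
\[ \EE[1/\rho_h\mid y\in U]=\sum_C\frac{|U\cap C|}{|U|}\cdot\frac{|C|}{|U\cap C|}\le\frac1\rho. \]
By Jensen's inequality, $\EE[\log\rho_h\mid y\in U]\ge\log\rho$. A second application gives
\[ \PP(T\subseteq U)=\rho\cdot\EE\Bigl[\,\prod_{h=0}^{q-1}\rho_h^{\,q}\Bigm| y\in U\Bigr]\ge\rho\cdot\rho^{q^2}. \qedhere \]
\end{proof}

Say that the random choice \emph{fails for $U$} if $T\subseteq U$ and yet $U\cap W\cap B_j(y)=\emptyset$ for more than $\eta M$ values of $j$.

\begin{lem}\label{fail}
For every $U\subseteq X$, the random choice fails for $U$ with probability at most
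\[ q/n+2^Mn^{-\eta}+M\exp(-n^{1/q}). \]
\end{lem}

\begin{proof}
Call a cell $C$ \emph{dense} if $|U\cap C|\ge n^{-2/q}|C|$. Call $j\in[M]$ \emph{open} if some dense child of $C_{j-1}(y)$ lies to the right of $C_j(y)$, and \emph{closed} otherwise. We bound the probabilities of three events.

(a) \emph{We have $T\subseteq U$, and $U$ has density less than $n^{-1/q}$ in $C_{hM/q}(y)$ for some $h<q$.} Given $y$ and such an $h$, the $q$ vertices chosen for $h$ all lie in $U$ with probability less than $1/n$. So (a) has probability at most $q/n$.

(b) \emph{All cells $C_j(y)$ are dense, and more than $\eta M$ values of $j$ are closed.} In this event, for each closed $j$ the cell $C_j(y)$ is the rightmost dense child of $C_{j-1}(y)$. Hence the $j$th digit of $y$ is determined by the earlier digits. There are at most $2^M$ choices for the set of closed values, and each leaves at most $b^{M-\eta M}$ choices for $y$. So (b) has probability at most $2^Mn^{-\eta}$.

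(c) \emph{For some open $j$, we have $U\cap W\cap B_j(y)=\emptyset$.} Given $y$ and an open $j$, each sample from $C_{j-1}(y)$ lies in $U\cap B_j(y)$ with probability at least $n^{-2/q}/b\ge n^{-3/q}$. So (c) has probability at most
\[ M(1-n^{-3/q})^{n^{4/q}}\le M\exp(-n^{1/q}). \]

Suppose that $T\subseteq U$ and none of these events occurs. Then $U$ has density at least $n^{-1/q}$ in $C_{hM/q}(y)$ for all $0\le h\le q$. For $h=q$ this holds because $C_M(y)=\{y\}\subseteq U$. Every cell $C_j(y)$ contains one of these $q+1$ cells whose size is at least $n^{-1/q}|C_j(y)|$. Therefore every $C_j(y)$ is dense. As (b) does not occur, at most $\eta M$ values of $j$ are closed. As (c) does not occur, the choice does not fail for $U$.
\end{proof}

\subsection{Construction of the complex}

Make the random choice independently in each $X_i$, obtaining $y_i$, $T_i$ and $W_i$. Put $B_{i,j}=B_{M+1-j}(y_i)$. Let $\cK$ consist of the sets $f\subseteq W_1\cup\dots\cup W_r$ that have at most one vertex in each $X_i$ and satisfy
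\begin{equation}\label{face}
\text{every transversal contained in } f\cup T_1\cup\dots\cup T_r \text{ belongs to } H.
\end{equation}
This family is closed under taking subsets, and its $r$-element members belong to $H$. So it is a complex in $H$ as soon as $\emptyset\in\cK$.

We first bound the probability of this event from below. Choose $x_i\in X_i$ uniformly, independently of each other and of everything else. For $0\le i\le r$, let $p_i$ be the probability that every transversal contained in $T_1\cup\dots\cup T_i\cup\{x_{i+1},\dots,x_r\}$ belongs to $H$. Condition on $T_1,\dots,T_{i-1}$ and $x_{i+1},\dots,x_r$, and let $U$ be the set of values of $x_i$ for which the event defining $p_{i-1}$ holds. The event defining $p_i$ is then $T_i\subseteq U$. Lemma~\ref{pins} and convexity give
\[ p_i\ge\EE\bigl[(|U|/n)^m\bigr]\ge p_{i-1}^{\,m}. \]
Since $p_0\ge n^{-\varepsilon}$, we obtain
\begin{equation}\label{lower}
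\PP(\emptyset\in\cK)=p_r\ge n^{-\varepsilon m^r}=n^{-\eta/4}.
\end{equation}

Next, for a family $\cA$ of vertex sets disjoint from $X_i$, let $U_i(\cA)$ be the set of $v\in X_i$ such that, for each $f\in\cA$, every transversal contained in $\{v\}\cup f\cup\bigcup_{h\ne i}T_h$ belongs to $H$. If $\cA$ is an $s$-request in $X_i$, then (\ref{face}) shows that
\begin{equation}\label{answer}
T_i\subseteq U_i(\cA),\quad\text{and every vertex of } U_i(\cA)\cap W_i \text{ answers } \cA.
\end{equation}

Number the samples before they are drawn. A \emph{description} consists of an index $i$, a list of $s$ sample numbers from classes other than $X_i$, and a family of subsets of this list. Once the samples are drawn, a description determines a family $\cA$ of vertex sets. Every $s$-request arises in this way. The number of descriptions is at most
\[ r\,2^{2^s}\bigl(rMn^{4/q}\bigr)^s=O(n^{\eta/2}), \]
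where the implied constant depends only on $r,s,M$.

For a fixed description, $U_i(\cA)$ is determined by the random choices outside $X_i$. It is therefore independent of the choice in $X_i$. By Lemma~\ref{fail}, the choice in $X_i$ fails for $U_i(\cA)$ with probability $O(n^{-\eta})$. Hence the probability that this happens for some description is $O(n^{-\eta/2})$. For large $b$, this is smaller than the bound in (\ref{lower}).

Thus there is an outcome in which $\emptyset\in\cK$ and no description gives a failure. By (\ref{answer}), every $s$-request in $X_i$ then has an answer in $B_{i,j}$ for all but at most $\eta M$ values of $j$. \qed

\section{Proof of Theorem~\ref{main}}

Theorem~\ref{drc} does not embed $F$ by itself. Each vertex of $F$ makes a request, and the exceptional intervals of different requests could together cover a whole class. We use Ramsey's theorem to confine the exceptional intervals for each layer to one small set.

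\subsection{Parameters and reduction to a box}

Put $a=(s+1)^d$ and $N_0=0$. For $t\in[d]$, define
\[ A_t=2^{2^s}(N_{t-1}+1)^s,\qquad N_t=N_{t-1}+aA_t. \]
Let $\eta=1/(2dA_d)$, and let $q$ and $\varepsilon$ be as in Theorem~\ref{drc}. These numbers depend only on $r,s,d$, and $\varepsilon<1$. We prove Theorem~\ref{main} with $c=\varepsilon$.

Let $F$ have $k$ vertices and layers $L_1,\dots,L_d$, with $L_t\subseteq V_{i(t)}$. We use the product Ramsey theorem~\cite{GRS}. It states that for all $t,a,\kappa,K$ there is $R=R(t,a,\kappa,K)\ge K$ with the following property. If $|I_1|,\dots,|I_t|\ge R$, then for every $\kappa$-colouring of $\binom{I_1}{a}\times\dots\times\binom{I_t}{a}$ there are $K$-element sets $I_h'\subseteq I_h$ such that $\binom{I_1'}{a}\times\dots\times\binom{I_t'}{a}$ is monochromatic. Define
\[ M_d=2\max\{k,a\},\qquad M_{t-1}=2R(t-1,a,2^{M_t},M_t/2)\quad\text{for } t=d,\dots,2. \]
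Let $M$ be a common multiple of $q,dM_1,\dots,dM_d$.

We also use the following case of the splitting theorem of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite[Theorem 3.1]{FJKMV}. Let $r-1<\beta\le r$, and let $G$ be an ordered $r$-graph on $N$ vertices. Suppose that for every $\ell$ and all intervals $X_1<\dots<X_r$ of size $\ell$, at most $A\ell^\beta$ edges of $G$ are transversals of these intervals. Then $G$ has $O(AN^\beta)$ edges, where the implied constant depends only on $r$ and $\beta$.

It therefore suffices to find $F$ in any family $H$ of more than $A\ell^{r-\varepsilon}$ transversals of intervals $X_1<\dots<X_r$ of size $\ell$, where $A\ge2^{Mr}$ is a large constant. Let $b=\lceil\ell^{1/M}\rceil$ and $n=b^M\le2^M\ell$. Add isolated vertices so that each $X_i$ has size $n$. Then $|H|\ge n^{r-\varepsilon}$. Moreover $\ell^\varepsilon>A$, so we may assume that $b$ is large enough for Theorem~\ref{drc}.

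Take the complex $\cK$ and the intervals $B_{i,j}$ given by that theorem. A vertex that answers a request lies in an edge of $H$, by (\ref{face}), so the added vertices will never be used.

In each $X_i$, divide the sequence $B_{i,1},\dots,B_{i,M}$ into $d$ consecutive ranges of $M/d$ intervals. Assign distinct ranges to the layers contained in $V_i$, respecting their left-to-right order in $F$. Divide the range of $L_t$ into $M_t$ consecutive groups of $M/(dM_t)$ intervals, and denote the unions of these groups by
\[ G_{t,1}<G_{t,2}<\dots<G_{t,M_t}. \]
For every $s$-request $\cA$ in $X_{i(t)}$ and every $j\in[M_t]$, fix an answer $g_t(\cA,j)\in G_{t,j}$ if there is one. Otherwise leave $g_t(\cA,j)$ undefined. By Theorem~\ref{drc}, for each $\cA$,
\begin{equation}\label{few}
g_t(\cA,j)\text{ is undefined for at most }\eta dM_t\text{ values of } j.
\end{equation}

\subsection{Choosing the groups}

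Let $J_h$ be an $a$-element subset of $[M_h]$ for each $h$. We define sets $S_t=S_t(J_1,\dots,J_t)$, which contain the vertices that can be produced using only these groups. Let $S_0=\emptyset$. Obtain $S_t$ from $S_{t-1}$ by adding every defined vertex $g_t(\cA,j)$ for which $j\in J_t$ and $\cA$ is an $s$-request in $X_{i(t)}$ with $\bigcup\cA\subseteq S_{t-1}$. By induction, there are at most $A_t$ such requests, and $|S_t|\le N_t$.

Let $D_t(J_1,\dots,J_{t-1})$ be the set of $j\in[M_t]$ such that $g_t(\cA,j)$ is undefined for at least one of these requests. By (\ref{few}) and the choice of $\eta$,
\begin{equation}\label{half}
|D_t(J_1,\dots,J_{t-1})|\le A_t\,\eta dM_t\le M_t/2.
\end{equation}

\begin{lem}\label{groups}
There are sets $I_t\subseteq[M_t]$, for $t\in[d]$, each of size $\max\{k,a\}$, such that
\begin{equation}\label{avoid}
I_t\cap D_t(J_1,\dots,J_{t-1})=\emptyset
\end{equation}
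for all $t\in[d]$ and all $J_1\in\binom{I_1}{a},\dots,J_{t-1}\in\binom{I_{t-1}}{a}$.
\end{lem}

\begin{proof}
We show by induction on $u$ that there are sets $I_1,\dots,I_u$, each of size $M_u/2$, satisfying (\ref{avoid}) for all $t\le u$. For $u=1$, the set $D_1$ has no arguments, and (\ref{half}) lets us choose $I_1$ outside it.

Let $u\ge2$, and take sets $I_1,\dots,I_{u-1}$ of size $M_{u-1}/2$ from the induction hypothesis. Colour each tuple $(J_1,\dots,J_{u-1})$ of their $a$-element subsets by the set $D_u(J_1,\dots,J_{u-1})$. There are at most $2^{M_u}$ colours. By the definition of $M_{u-1}$, we can shrink each of $I_1,\dots,I_{u-1}$ to size $M_u/2$ so that all tuples have the same colour $D$. Shrinking preserves (\ref{avoid}) for $t<u$. By (\ref{half}), we can choose $I_u\subseteq[M_u]\setminus D$ of size $M_u/2$.

The case $u=d$ is the lemma.
\end{proof}

\subsection{The embedding}

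Choose an increasing map $\varphi:L_t\to I_t$ for each $t$. For $v\in L_t$, define $\anc(v)$ recursively as the union of $\{v\}$ and the sets $\anc(w)$, over all neighbours $w$ of $v$ in $L_1\cup\dots\cup L_{t-1}$. Since $F$ is $(s,d)$-layered, $|\anc(v)|\le(s+1)^{t-1}\le a$. Say that $(J_1,\dots,J_t)$ \emph{covers} $v$ if, for every $h\le t$, the set $J_h$ is an $a$-element subset of $I_h$ containing $\varphi(\anc(v)\cap L_h)$. Every vertex is covered by some tuple.

We define a map $\psi$ layer by layer, so that the following hold after step $t$.
\begin{enumerate}
\item[(i)] For every edge $e$ of $F$, we have $\psi(e\cap(L_1\cup\dots\cup L_t))\in\cK$.
\item[(ii)] For every $v\in L_t$, we have $\psi(v)\in G_{t,\varphi(v)}$.
\item[(iii)] For every $v\in L_t$ and every tuple $(J_1,\dots,J_t)$ covering $v$, we have $\psi(v)\in S_t(J_1,\dots,J_t)$.
\end{enumerate}
Before the first step, (i) holds because $\emptyset\in\cK$.

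Suppose the first $t-1$ steps are complete. For $v\in L_t$, put
\[ \cA_v=\{\emptyset\}\cup\bigl\{\psi(e\cap(L_1\cup\dots\cup L_{t-1})):\ e\in E(F),\ v\in e\bigr\}. \]
By (i), $\cA_v\subseteq\cK$. Its union consists of the images of the at most $s$ neighbours of $v$ in earlier layers, and none of these neighbours lies in $V_{i(t)}$. So $\cA_v$ is an $s$-request in $X_{i(t)}$.

Let $(J_1,\dots,J_t)$ be any tuple covering $v$. If $w\in L_h$ is a neighbour of $v$ with $h<t$, then $(J_1,\dots,J_h)$ covers $w$. Hence (iii) gives $\bigcup\cA_v\subseteq S_{t-1}(J_1,\dots,J_{t-1})$. By Lemma~\ref{groups}, $\varphi(v)\notin D_t(J_1,\dots,J_{t-1})$. Thus $g_t(\cA_v,\varphi(v))$ is defined, and we set
\[ \psi(v)=g_t(\cA_v,\varphi(v)). \]
This vertex does not depend on the covering tuple. Property (ii) is immediate, and (iii) holds because $\varphi(v)\in J_t$. Each edge of $F$ has at most one vertex in $L_t$, and $\psi(v)$ answers $\cA_v$, so (i) is preserved.

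After step $d$, property (ii) shows that $\psi$ is strictly increasing on each layer. By the assignment of ranges, it is strictly increasing on all of $V(F)$. By (i), it maps every edge of $F$ to an $r$-element member of $\cK$, which is an edge of $H$. So $H$ contains $F$. \qed

\section{Proofs of Corollary~\ref{subdiv} and Theorem~\ref{cost}}

\begin{proof}[Proof of Corollary~\ref{subdiv}]
Let $L_1=P$ and $L_2=V_2$, and let $L_3$ and $L_4$ be the parts of $V_1$ to the left and to the right of $P$. Then $F$ is $(s,4)$-layered, and Theorem~\ref{main} applies. For a subdivision, let $P$ be the set of branch vertices in $V_1$. Branch vertices are pairwise nonadjacent and all other vertices have degree two, so we may take $s=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cost}]
We claim that for every integer $s\ge1$,
\begin{equation}\label{dichotomy}
F\text{ is }(s,d)\text{-layered}\qquad\text{or}\qquad\ex(n,F)=\Omega\bigl(n^{2-2/(s+1)}\bigr).
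\end{equation}
Suppose first that $F$ has a subgraph of minimum degree at least $s+1$, with $v$ vertices and $e$ edges. The standard deletion method gives $\ex(n,F)=\Omega(n^{2-(v-2)/(e-1)})$. Since $(v-2)/(e-1)\le v/e\le2/(s+1)$, the second alternative holds.

Otherwise every subgraph of $F$ has a vertex of degree at most $s$. In a subgraph induced by some of the $d$ intervals of the equitable partition, all vertices of one interval have the same degree. So we can repeatedly delete a whole interval whose vertices have degree at most $s$ in the remaining graph. Listing the intervals in the reverse order of deletion shows that $F$ is $(s,d)$-layered. This proves (\ref{dichotomy}).

For (i), take $s=\lceil2/\gamma\rceil$. The second alternative in (\ref{dichotomy}) is then impossible, so Theorem~\ref{main} applies.

For (ii), take $s=2$. If $\ex(n,F)=\Omega(n^{4/3})$, then $\ex_{\to}(n,F)\le n^2=O(n^{2/3}\cdot\ex(n,F))$. Otherwise Theorem~\ref{main} gives $\ex_{\to}(n,F)=O(n^{2-c(2,2,d)})$. Since $F$ has at least two edges, either every star or every matching is $F$-free, so $\ex(n,F)\ge\lfloor n/2\rfloor$. Hence (ii) holds with $c=\min\{1/3,\,c(2,2,d)\}$.
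\end{proof}

\section{Concluding remarks}

$\bullet$ Theorem~\ref{main} falls short of the full ordered analogue of the theorem of Alon, Krivelevich and Sudakov, which would read as follows.

\begin{conjecture}\label{full}
For every $s$ there is $c>0$ such that every $s$-degenerate ordered bipartite graph $F$ satisfies $\ex_{\to}(n,F)=O(n^{2-c})$.
\end{conjecture}

This is the assertion that $c(2,s,d)$ can be taken independent of $d$. By the proof of Theorem~\ref{cost}, it would bound the ratio in Tardos's question by $O(n^{1-c})$ with an absolute $c>0$.

Our argument needs the layers in two places. Their bounded number keeps the sets $\anc(v)$ small, which gives (\ref{half}). The fact that they are intervals lets us choose the groups for a layer after its exceptional set has been made constant. If layers interleave arbitrarily, Theorem~\ref{drc} does not exclude that the exceptional intervals of each request lie exactly where its answer is needed.

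\medskip

$\bullet$ Our value of $c(r,s,d)$ is doubly exponentially small in $d$, and we have not tried to optimize it. In the other direction, $K_{s,t}$ is $(s,2)$-layered, and $\ex(n,K_{s,t})=\Omega(n^{2-1/s})$ for $t>s!$ by~\cite{KRS}. So no value larger than $1/s$ is possible when $r=2$ and $d\ge2$. It would be interesting to know whether $c(2,s,3)$ can be taken of order $1/s$.

\medskip

$\bullet$ A concrete test of Conjecture~\ref{full} is the graph obtained from $K_{t,t}$ by replacing every edge with a path of length three. Corollary~\ref{subdiv} covers all its orderings in which the branch vertices of $V_1$ are consecutive. We do not know an exponent below $2$ that works for all $t$ and all orderings of interval chromatic number two.

\end{document}
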